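\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathrm{ind}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\trace}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

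\begin{document}

\title[From fine gradings to gradings by root systems]
{From fine gradings to gradings by root systems:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a fine abelian group grading, with infinite universal group $G$, on a
finite-dimensional simple Lie algebra over an algebraically closed field $\FF$
of characteristic zero. By a theorem of Elduque, factoring out the torsion of
$G$ turns it into a grading by a possibly nonreduced root system.

A short proof of this theorem is given. A trace computation identifies the
neutral component with $\Hom(G,\FF)$, and a single lemma on semisimple
subalgebras then yields both the root system and the grading subalgebra.
\end{abstract}

\maketitle

%------------------------------------------------------------

\section{Introduction}

The root space decomposition is only one of the fine gradings of a simple Lie
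algebra. The general theory of these gradings goes back to Patera and
Zassenhaus \cite{PZ}, and is the subject of the monograph \cite{EK13}. Gradings
by root systems were defined by Berman and Moody \cite{BM}, and by Allison,
Benkart and Gao \cite{ABG} in the nonreduced case. Elduque
\cite[Theorem~5.1]{Eld} linked the two notions: over an algebraically closed
field of characteristic zero, a fine grading
$\calL=\bigoplus_{g\in G}\calL_g$ of a finite-dimensional simple Lie algebra,
with infinite universal group $G$, gives rise to a grading by a root system,
with an explicit grading subalgebra.

The proof in \cite{Eld} describes $\calL_0$ by means of reductive subalgebras,
the Jordan decomposition and a comparison of ranks. It then produces
homogeneous $\frsl_2$-triples from the Jacobson--Morozov Theorem, computes the
coroots, and proves rationality and positivity of the form induced on the
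weights. A second reductivity argument gives the grading subalgebra. Elduque
and Kochetov \cite{EK25} extended the theorem to all abelian group gradings
with $\calL_0\neq 0$, using algebraic groups to describe the neutral component.
The root system also appears in two other settings. Naoi
\cite[Proposition~3.3.5]{Naoi} obtained it for commuting automorphisms of
finite order, building the $\frsl_2$-triples from the Killing form and Lie's
Theorem. Yu \cite[\S 3.1]{Yu} obtained it for a class of abelian subgroups of
compact Lie groups which includes the maximal ones.

The purpose of this note is to derive the whole of Elduque's theorem from two
elementary observations and the textbook theory of semisimple Lie algebras.
The first observation is that fineness leaves $\ad H$, for $H\in\calL_0$, with
only one eigenvalue on each $\calL_g$. Polarizing $\trace\bigl((\ad H)^2\bigr)$
shows that these eigenvalues determine $H$, and the complete description of
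$\calL_0$ follows at once. The second is that any basis of $\calL_0^*$ made of
weights consists of roots of a semisimple subalgebra with Cartan subalgebra
$\calL_0$. Applied to a basis through a given weight, this shows that the
weights form a root system. Applied to a system of simple roots, it gives the
grading subalgebra. Reductivity criteria, the Jacobson--Morozov Theorem,
positivity arguments, algebraic groups and compact forms are not needed.

Several ideas are borrowed. The closest precedent for the proof of
Theorem~\ref{th:root_system} is Yu's, where each weight is realized as a root
of a compact subgroup of semisimple rank one. Here the subalgebras are taken of
full rank, so that they serve for the grading subalgebra too. Their definition
is modelled on that of the grading subalgebra in \cite{Eld}. The use of inner
derivations in Proposition~\ref{pr:neutral}, and the ideal in the proof of
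Theorem~\ref{th:main}, also come from \cite{Eld}. Polarizing the trace of a
square is a familiar device in the study of spaces of nilpotent matrices (see
\cite{MOR}).

Sections~2 and~3 fix the terminology and list the standard facts to be used.
The two observations are proved in Section~4, and the theorem in Section~5.

%------------------------------------------------------------

\section{Gradings}

\emph{Throughout, $\FF$ is an algebraically closed field of characteristic
zero, and all Lie algebras and modules are finite-dimensional over $\FF$.}
Grading groups are abelian, with additive notation.

\begin{df}
A \emph{grading} of a Lie algebra $\calL$ by a group $G$ is a decomposition
$\Gamma\colon\calL=\bigoplus_{g\in G}\calL_g$ into subspaces with
$[\calL_g,\calL_h]\subseteq\calL_{g+h}$ for all $g,h\in G$. Its \emph{support}
$\supp\Gamma$ consists of the $g$ with $\calL_g\neq0$. A second grading, by any
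abelian group, \emph{refines} $\Gamma$ if each of its components lies in some
$\calL_g$. The grading $\Gamma$ is \emph{fine} if all its refinements have the
same nonzero components as $\Gamma$.
\end{df}

\begin{df}
The group $G$ is the \emph{universal group} of $\Gamma$ if it has the following
property: any map $f$ from $\supp\Gamma$ to an abelian group, such that
$f(g+h)=f(g)+f(h)$ whenever $[\calL_g,\calL_h]\neq0$, extends uniquely to a
homomorphism on $G$.
\end{df}

In this case $G$ is generated by the finite set $\supp\Gamma$. Hence
$G/\tor(G)\cong\ZZ^r$, where $\tor(G)$ is the torsion subgroup and $r$ is the
\emph{free rank} of $G$.

Recall that a Lie algebra is semisimple if and only if it has no nonzero
abelian ideal, and that then its Killing form $\kappa$ is nondegenerate and its
derivations are inner \cite[\S 5]{Hum}. For $X\in\calL_g$ and $Y\in\calL_h$,
the operator $\ad X\ad Y$ shifts degrees by $g+h$, so its trace is zero if
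$g+h\neq0$. Therefore, for any grading of a semisimple Lie algebra,
\begin{equation}\label{eq:pairing}
\kappa\colon\calL_g\times\calL_{-g}\rightarrow\FF
\quad\text{is nondegenerate for all $g\in G$.}
\end{equation}

%------------------------------------------------------------

\section{Gradings by root systems}

As in \cite[Chapter~VI, \S 1]{Bou}, a \emph{root system} in a vector space $V$
over $\FF$ is a finite spanning set $\Phi\subseteq V\setminus\{0\}$ such that,
for each $\alpha\in\Phi$, some $\alpha^\vee\in V^*$ satisfies
\[
\alpha^\vee(\alpha)=2,\qquad \alpha^\vee(\Phi)\subseteq\ZZ,\qquad
s_\alpha(\Phi)=\Phi,
\]
where $s_\alpha(\beta)=\beta-\alpha^\vee(\beta)\alpha$. The reflection
$s_\alpha$ is then unique, and $\Phi$ is a root system in the euclidean sense
in $\RR\otimes_\QQ\QQ\Phi$. Write
$\Phi_\ind=\{\alpha\in\Phi:\alpha/2\notin\Phi\}$, so that $\Phi$ is
\emph{reduced} when $\Phi=\Phi_\ind$. A \emph{system of simple roots} is a
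basis $\Delta\subseteq\Phi$ of $V$ such that
$\Phi\subseteq\ZZ_{\geq0}\Delta\cup\ZZ_{\leq0}\Delta$.

The following facts are in \cite[Chapter~VI, \S 1 and \S 4.14]{Bou}.
\begin{enumerate}
\item[(A)] Systems of simple roots exist. If $\Delta$ is one, and $W$ is the
group generated by the $s_\alpha$ with $\alpha\in\Delta$, then
$\Phi_\ind=W\Delta$.
\item[(B)] The space $V$ is the direct sum of the spans of the irreducible
components of $\Phi$. If $\Phi$ is irreducible, so is the root system
$\Phi_\ind$. If $\Phi$ is irreducible and nonreduced of rank $r$, then it has
type $BC_r$ and $\Phi_\ind$ has type $B_r$ (with $B_1=A_1$).
\end{enumerate}

A subalgebra $\frh$ of a Lie algebra is \emph{toral} if the operators $\ad H$,
$H\in\frh$, are simultaneously diagonalizable. Let $\frs$ be semisimple, and
let $\frh$ be a toral subalgebra equal to its own centralizer, that is, a
Cartan subalgebra. Two more standard facts will be needed
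\cite[\S\S 7, 8, 14.1, 21]{Hum}.
\begin{enumerate}
\item[(C)] The roots of $\frs$ relative to $\frh$ form a reduced root system in
$\frh^*$, with coroots $\alpha^\vee=H_\alpha\in\frh$. It is irreducible if and
only if $\frs$ is simple.
\item[(D)] If $\alpha$ is a root and $\beta$ is a weight of an $\frs$-module
$M$, then $\beta(H_\alpha)\in\ZZ$, and $\beta-\beta(H_\alpha)\alpha$ is a
weight of $M$.
\end{enumerate}
Fact (D) is the representation theory of $\frsl_2(\FF)$, applied to the sum of
the weight spaces of $M$ with weights in $\beta+\ZZ\alpha$.

\begin{df}[\cite{BM,ABG}]\label{df:root_graded}
Let $\Phi$ be an irreducible root system. A Lie algebra $\calL$ is
\emph{graded by $\Phi$}, with \emph{grading subalgebra} $\frg\subseteq\calL$,
if the following hold:
\begin{enumerate}
\item[(i)] $\frg$ is simple, and its root system relative to a Cartan
subalgebra $\frh$ is $\Phi$ if $\Phi$ is reduced, and is a subsystem of $\Phi$
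of type $B_r$, $C_r$ or $D_r$ if $\Phi$ has type $BC_r$;
\item[(ii)] $\calL$ is the direct sum of the weight spaces $\calL(\alpha)$ of
$\ad\frh$ with $\alpha\in\Phi\cup\{0\}$;
\item[(iii)] $\calL(0)=\sum_{\alpha\in\Phi}[\calL(\alpha),\calL(-\alpha)]$.
\end{enumerate}
\end{df}

%------------------------------------------------------------

\section{Fine gradings on semisimple Lie algebras}

In this section $\calL$ is a semisimple Lie algebra, and
$\Gamma\colon\calL=\bigoplus_{g\in G}\calL_g$ is a fine grading with universal
group $G$ of free rank $r$. Put $S=\supp\Gamma$ and $\frh=\calL_0$.

The first result is a reformulation of \cite[Proposition~4.1]{Eld}. For earlier
and later versions see \cite{DM} and \cite[\S 3.2]{EK25}.

\begin{proposition}\label{pr:neutral}
There is a linear isomorphism $\frh\rightarrow\Hom(G,\FF)$,
$H\mapsto\lambda_H$, such that $[H,X]=\lambda_H(g)X$ for all $g\in G$ and
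$X\in\calL_g$.
\end{proposition}

\begin{proof}
Let $H\in\frh$. Since $\ad H$ is a derivation, the bracket of generalized
eigenvectors with eigenvalues $a$ and $b$ lies in the generalized eigenspace of
$a+b$. Splitting each $\calL_g$ into generalized eigenspaces of $\ad H$
therefore refines $\Gamma$ to a grading by $G\times\FF$. As $\Gamma$ is fine,
$\ad H$ has a single eigenvalue $\lambda_H(g)$ on $\calL_g$, for each $g\in S$.
Moreover, $\lambda_H(g+h)=\lambda_H(g)+\lambda_H(h)$ whenever
$[\calL_g,\calL_h]\neq0$, so $\lambda_H$ extends to an element of
$\Hom(G,\FF)$.

For $g\in S$ put $d_g=\dim\calL_g$. Then
$\lambda_H(g)=d_g^{-1}\trace(\ad H\vert_{\calL_g})$, so $H\mapsto\lambda_H$ is
linear. Also $\kappa(H,H)=\sum_{g\in S}d_g\lambda_H(g)^2$, and polarization
gives
\[
\kappa(H,H')=\sum_{g\in S}d_g\,\lambda_H(g)\lambda_{H'}(g)
\qquad\text{for all $H,H'\in\frh$.}
\]
By \eqref{eq:pairing}, the map $H\mapsto\lambda_H$ is injective.

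Given $\lambda\in\Hom(G,\FF)$, the operator acting on each $\calL_g$ as the
scalar $\lambda(g)$ is a derivation, so it equals $\ad Z$ for some $Z\in\calL$.
It preserves degrees, so it also equals $\ad Z_0$, where $Z_0\in\frh$ is the
component of $Z$ of degree $0$. Thus $\lambda=\lambda_{Z_0}$, which proves
surjectivity. For $\lambda=\lambda_H$, injectivity forces $Z_0=H$, so $\ad H$
acts on $\calL_g$ as the scalar $\lambda_H(g)$.
\end{proof}

In particular, $\frh$ is toral of dimension $r$, and it acts on $\calL_g$ with
weight $\pi(g)$, where $\pi$ is the homomorphism
\[
\pi\colon G\rightarrow\frh^*,\qquad \pi(g)(H)=\lambda_H(g).
\]
An element of $G$ is annihilated by all of $\Hom(G,\FF)$ precisely when it has
finite order, so $\ker\pi=\tor(G)$. The nonzero weights of $\frh$ on $\calL$
form the set
\begin{equation}\label{eq:Phi}
\Phi=\pi(S)\setminus\{0\}.
\end{equation}
Since $S$ generates $G$, we have $\pi(G)=\ZZ\Phi$. Also, $\Phi$ spans $\frh^*$,
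because an element $H$ annihilated by $\Phi$ has $\lambda_H=0$. Finally,
\begin{equation}\label{eq:weights}
\calL=\bigoplus_{\alpha\in\Phi\cup\{0\}}\calL(\alpha),\qquad
\calL(\alpha)=\bigoplus_{\pi(g)=\alpha}\calL_g .
\end{equation}
Thus the weight space decomposition is the grading induced from $\Gamma$ by the
projection of $G$ onto $G/\tor(G)\cong\ZZ\Phi$.

\begin{lemma}\label{le:semisimple}
Let $g_1,\ldots,g_r\in S$ be such that $\pi(g_1),\ldots,\pi(g_r)$ is a basis of
$\frh^*$, and let $K=\ZZ g_1+\cdots+\ZZ g_r$. Then
$\frs=\bigoplus_{g\in K}\calL_g$ is a semisimple subalgebra of $\calL$, with
Cartan subalgebra $\frh$, and $\pi(g_1),\ldots,\pi(g_r)$ are among its roots.
\end{lemma}

\begin{proof}
The map $\pi$ is injective on the subgroup $K$, so the nonzero $\calL_g$ with
$g\in K$ are exactly the weight spaces of $\frh$ on the subalgebra $\frs$.
Hence $\frh$ is its own centralizer in $\frs$, and each $\pi(g_i)$ is a nonzero
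weight. It remains to show that any abelian ideal $\calI$ of $\frs$ is zero.
Being invariant under $\ad\frh$, it is the sum of the subspaces
$\calI\cap\calL_g$, $g\in K$.

If $H\in\calI\cap\frh$, then $[H,[H,\calL_{g_i}]]\subseteq[\calI,\calI]=0$.
Hence $\pi(g_i)(H)^2=0$ for all $i$, and $H=0$.

If $X\in\calI\cap\calL_g$ with $0\neq g\in K$, then
$[X,\calL_{-g}]\subseteq\calI\cap\frh=0$. Choosing $H\in\frh$ with
$\pi(g)(H)=1$, we get
\[
\kappa(X,\calL_{-g})=\kappa([H,X],\calL_{-g})=\kappa(H,[X,\calL_{-g}])=0,
\]
where $\kappa$ is still the Killing form of $\calL$. So $X=0$ by
\eqref{eq:pairing}.
\end{proof}

\begin{theorem}\label{th:root_system}
The set $\Phi$ in \eqref{eq:Phi} is a possibly nonreduced root system in
$\frh^*$.
\end{theorem}

\begin{proof}
Given $\alpha\in\Phi$, complete it to a basis of $\frh^*$ contained in $\Phi$,
and lift this basis to $S$. By Lemma~\ref{le:semisimple}, $\alpha$ is a root of
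a semisimple subalgebra $\frs$ with Cartan subalgebra $\frh$. Fact (D), applied
to the $\frs$-module $\calL$, says that its coroot $H_\alpha$ has the
properties required of $\alpha^\vee$.
\end{proof}

%------------------------------------------------------------

\section{The main result}

Keep the notation of Section~4, and assume that $G$ is infinite. (Otherwise
$\frh=0$ and $\Phi$ is empty.) Fix any system of simple roots $\Delta$ of
$\Phi$ and, for each $\alpha\in\Delta$, any $g_\alpha\in S$ with
$\pi(g_\alpha)=\alpha$. The subgroup
$\tilde G=\sum_{\alpha\in\Delta}\ZZ g_\alpha$ is mapped by $\pi$ isomorphically
onto $\ZZ\Delta=\pi(G)$, so $G=\tilde G\oplus\tor(G)$. Put
\begin{equation}\label{eq:frg}
\frg=\bigoplus_{g\in\tilde G}\calL_g .
\end{equation}

\begin{theorem}[Elduque]\label{th:main}
Let $\Gamma$ be a fine grading, with infinite universal group $G$, on a simple
Lie algebra $\calL$. Then the root system $\Phi$ in \eqref{eq:Phi} is
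irreducible, and the grading induced on $\calL$ by $G/\tor(G)$ is a grading by
$\Phi$, with the subalgebra $\frg$ in \eqref{eq:frg} as grading subalgebra. The
root system of $\frg$ is $\Phi_\ind$. In particular, $\frg$ is simple of type
$B_r$ when $\Phi$ has type $BC_r$.
\end{theorem}

\begin{proof}
By \eqref{eq:weights}, the induced grading is the weight space decomposition,
and condition (ii) of Definition~\ref{df:root_graded} holds. Two steps remain.

\smallskip
\noindent\textbf{1.}\quad
Let $\Psi$ be an irreducible component of $\Phi$, and consider
\[
\calM=\sum_{\alpha\in\Psi}
\bigl(\calL(\alpha)+[\calL(\alpha),\calL(-\alpha)]\bigr).
\]
Let $\alpha\in\Psi$ and $\beta\in\Phi$. By (B), if $\alpha+\beta$ is a weight,
then $\beta\in\Psi$ and $\alpha+\beta\in\Psi\cup\{0\}$. It follows that
$[\calL(\beta),\calM]\subseteq\calM$ for $\beta\in\Psi$ and, with the Jacobi
identity, that $[\calL(\beta),\calM]=0$ for $\beta\in\Phi\setminus\Psi$. The
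Jacobi identity also gives $[\calL(0),\calM]\subseteq\calM$. So $\calM$ is a
nonzero ideal, and $\calM=\calL$. Comparing weight spaces, we obtain
$\Psi=\Phi$ and condition (iii).

\smallskip
\noindent\textbf{2.}\quad
By Lemma~\ref{le:semisimple}, $\frg$ is semisimple with Cartan subalgebra
$\frh$, and its root system $R$ satisfies $\Delta\subseteq R\subseteq\Phi$.
Hence $\Delta$ is a system of simple roots of $R$ too. For $\alpha\in\Delta$,
the reflection $s_\alpha$ of $R$ preserves $\Phi$ by (D), so it is also the
reflection $s_\alpha$ of $\Phi$. Since $R$ is reduced, applying (A) to both
root systems gives
\[
R=W\Delta=\Phi_\ind .
\]
By (B) and (C), $\frg$ is simple, and its root system is $\Phi$ if $\Phi$ is
reduced and has type $B_r$ otherwise. This is condition (i).
\end{proof}

\begin{remark}
The requirement $g_\alpha\in S$ is tacit in \cite[\S 5]{Eld}. It is necessary:
if $\calL_{g_\alpha}=0$, then $\alpha$ is not a weight of $\frh$ on $\frg$.
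\end{remark}

\begin{remark}
Fineness was used only to ensure that $\ad H$, for $H\in\calL_0$, has a single
eigenvalue on each nonzero component. On a semisimple Lie algebra this property
characterizes the \emph{almost fine} gradings of \cite[\S 3.2]{EK25}. The
statements and proofs of Sections~4 and~5 therefore hold unchanged for almost
fine abelian group gradings, with $G$ the universal group.
\end{remark}

%------------------------------------------------------------

\begin{thebibliography}{MOR91}

\bibitem[ABG02]{ABG}
B.~Allison, G.~Benkart, and Y.~Gao,
\emph{Lie algebras graded by the root systems $BC_r$, $r\geq2$},
Mem. Amer. Math. Soc. \textbf{158} (2002), no.~751.

\bibitem[BM92]{BM}
S.~Berman and R.V.~Moody,
\emph{Lie algebras graded by finite root systems and the intersection matrix
algebras of Slodowy}, Invent. Math. \textbf{108} (1992), 323--347.

\bibitem[Bou02]{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras. Chapters 4--6},
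Springer-Verlag, Berlin, 2002.

\bibitem[DM09]{DM}
C.~Draper and C.~Mart\'{\i}n-Gonz\'alez,
\emph{Gradings on the Albert algebra and on $\mathfrak{f}_4$},
Rev. Mat. Iberoam. \textbf{25} (2009), no.~3, 841--908.

\bibitem[Eld15]{Eld}
A.~Elduque,
\emph{Fine gradings and gradings by root systems on simple Lie algebras},
Rev. Mat. Iberoam. \textbf{31} (2015), no.~1, 245--266.
Cited from arXiv:1303.0651.

\bibitem[EK13]{EK13}
A.~Elduque and M.~Kochetov, \emph{Gradings on simple Lie algebras},
Mathematical Surveys and Monographs \textbf{189},
American Mathematical Society, Providence, RI, 2013.

\bibitem[EK25]{EK25}
A.~Elduque and M.~Kochetov,
\emph{Almost fine gradings on algebras and classification of gradings up to
isomorphism}, Doc. Math. \textbf{30} (2025), 887--908.
Cited from arXiv:2308.07230.

\bibitem[Hum72]{Hum}
J.E.~Humphreys, \emph{Introduction to Lie algebras and representation theory},
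Graduate Texts in Mathematics \textbf{9}, Springer-Verlag, New York, 1972.

\bibitem[MOR91]{MOR}
B.~Mathes, M.~Omladi\v{c}, and H.~Radjavi,
\emph{Linear spaces of nilpotent matrices},
Linear Algebra Appl. \textbf{149} (1991), 215--225.

\bibitem[Nao10]{Naoi}
K.~Naoi,
\emph{Multiloop Lie algebras and the construction of extended affine Lie
algebras}, J.~Algebra \textbf{323} (2010), 2103--2129.
Cited from arXiv:0807.2019.

\bibitem[PZ89]{PZ}
J.~Patera and H.~Zassenhaus, \emph{On Lie gradings. I},
Linear Algebra Appl. \textbf{112} (1989), 87--159.

\bibitem[Yu18]{Yu}
J.~Yu, \emph{Twisted root system of a $(\ast)$-subgroup}, arXiv:1805.06330.

\end{thebibliography}

\end{document}
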